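\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{An elementary proof of the optimal Hamilton cover theorem\\ for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dragani\'c, Glock, Munh\'a Correia and Sudakov proved that for $C\log n/n\le p\le n^{-2/3}$, with high probability the edges of $G\sim G(n,p)$ can be covered by $\lceil\Delta(G)/2\rceil$ Hamilton cycles. Their argument builds on the optimal packing theorem for Hamilton cycles, on the asymptotic form of the linear arboricity conjecture, and on two embedding theorems for expanders. We give a short proof which uses none of these. The only results we quote are Chernoff's bounds and K\H{o}nig's edge-colouring theorem.
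\end{abstract}

\section{Introduction}

How many Hamilton cycles does it take to cover the edges of a graph $G$? Each cycle uses two edges at a vertex, so at least $\lceil\Delta(G)/2\rceil$ are needed. For the same reason, at most $\lfloor\delta(G)/2\rfloor$ Hamilton cycles can be packed edge-disjointly into $G$. P\'osa~\cite{Posa} showed that the random graph $G(n,p)$ is Hamiltonian \emph{with high probability (whp)}, that is, with probability tending to $1$, once $p\ge C\log n/n$. Much work has since gone into showing that it attains both of these trivial bounds.

The packing problem was settled first, for all $p$, by the combined results of Bollob\'as and Frieze~\cite{BF}, Knox, K\"uhn and Osthus~\cite{KKO}, Krivelevich and Samotij~\cite{KS}, and K\"uhn and Osthus~\cite{KO}. The study of covers began with Glebov, Krivelevich and Szab\'o~\cite{GKS}, who found covers of size $(1+o(1))np/2$ for $p\ge n^{-1+\varepsilon}$. Hefetz, K\"uhn, Lapinskas and Osthus~\cite{HKLO} obtained the exact bound for $\log^{117}n/n\le p\le 1-n^{-1/8}$, and Ferber, Kronenberg and Long~\cite{FKL} obtained the asymptotic bound at lower densities. Dragani\'c, Glock, Munh\'a Correia and Sudakov then brought the exact result to within a constant factor of the Hamiltonicity threshold.

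\begin{theorem}[\cite{DGMS}]\label{thm:main}
There is a constant $C$ such that if $C\log n/n\le p\le n^{-2/3}$, then whp the edges of $G\sim G(n,p)$ can be covered by $\lceil\Delta(G)/2\rceil$ Hamilton cycles.
\end{theorem}

\noindent Recently, Dragani\'c and Krivelevich~\cite{DK} dealt with the remaining very sparse and very dense ranges. For the range above they appeal to~\cite{DGMS}.

The proof in~\cite{DGMS} rests on four substantial theorems. It starts from an optimal packing of Hamilton cycles~\cite{KKO,KS}, and splits the uncovered edges into linear forests with the help of Alon's theorem on linear arboricity~\cite{Alon}. Each forest is then joined into a path by a Friedman--Pippenger type linking theorem~\cite{DKN}, and closed by a criterion for Hamilton-connectedness~\cite{HKS}.

In this paper we prove Theorem~\ref{thm:main} from first principles. The first two of these theorems are replaced by one application of K\H{o}nig's theorem together with a random permutation, and the last two by one rotation argument, which we give in full. The proof decomposes the whole of $G$ into linear forests, so it also gives directly the following consequence, which was noted in~\cite{DGMS}.

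\begin{cor}\label{cor:la}
For $p$ as in Theorem~\ref{thm:main}, whp $G\sim G(n,p)$ decomposes into $\lceil\Delta(G)/2\rceil$ linear forests.
\end{cor}

\section{Outline}

Put $d=np$, $s=\sqrt{d\log n}$ and $k=\lceil\Delta(G)/2\rceil$. We colour the edges of $G$ with $k$ colours so that each colour class is a linear forest which avoids a set of vertices, its \emph{reservoir}. A reservoir in which every vertex has about $K\log n$ neighbours, for a large constant $K$, is enough to complete the forest to a Hamilton cycle (Lemma~\ref{lem:extend}). The reason is that a P\'osa rotation whose pivot lies in the reservoir cannot break an edge of the forest.

To find the colouring, we view $G$ as the underlying graph of a random digraph. Outside a small set $B$, all in- and out-degrees are at most $m\approx d/2+0.6s$, so K\H{o}nig's theorem splits $G-B$ into $m$ unions of disjoint paths and cycles. As $k\ge d/2+0.625s$, we have $\Omega(s)$ spare colours, and with them we can greedily recolour any subgraph whose maximum degree is a small enough multiple of $s$. We use this to break the cycles, to clear the reservoirs, and to make room for the edges at $B$. These tasks affect only $O(\sqrt d+\log n)$ edges at each vertex, which is few enough when $d\ge C\log n$. This is why no initial packing is needed.

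Several ingredients come from earlier work. From~\cite{DGMS} we take the plan of extending linear forests through reservoirs, the separate treatment of high degree vertices (including the exposure argument in Lemma~\ref{lem:B}), and the greedy reinsertion of clashing edges. Permuting the heads of the arcs of a random digraph in order to control cycles is a device of Ferber, Kwan and Sudakov~\cite{FKS}. Ferber and Mond~\cite{FM} applied it to many matchings at once, and used a third moment calculation to limit the effect of short cycles at each vertex; Claim~\ref{cl:short} serves the same purpose. Rotations are due to P\'osa~\cite{Posa}. Rotating in one graph and closing cycles in another, with a union bound over paths, follows Lee and Sudakov~\cite{LS}.

\section{Preliminaries}

\subsection{Notation and standard tools}

A \emph{linear forest} is a union of vertex-disjoint paths. We write $N(X)$ for the set of vertices with a neighbour in $X$, and $X-v$ for $X\sm\{v\}$. Neighbours are taken in $G$ unless another graph is named. Logarithms are natural.

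Throughout, $K=10^5$, the constant $C$ is sufficiently large, $n$ tends to infinity, and $p$ is as in Theorem~\ref{thm:main}. Define $q\in(0,1)$ by $(1-q)^2=1-p$, and set
\[
d=np,\qquad s=\sqrt{d\log n},\qquad m=\lceil d/2+0.6s\rceil,\qquad a=\lfloor s/3000\rfloor .
\]
Since $d\le n^{1/3}$ and $\sqrt C\log n\le s\le d/\sqrt C$, we have
\begin{equation}\label{eq:param}
nq=d/2+o(1),\qquad m\le 0.6d,\qquad a\ge 25K\log n,\qquad \sqrt d=o(a).
\end{equation}

Let $D$ be the random digraph on $V=[n]$ in which each of the $n^2$ ordered pairs, loops included, is an arc independently with probability $q$. For $u<v$, put $uv$ in $G_1$ if $(u,v)$ is an arc, and in $G_2$ if $(v,u)$ is an arc. Then $G_1$ and $G_2$ are independent copies of $G(n,q)$, and $G:=G_1\cup G_2\sim G(n,p)$. We always generate $G$ in this way.

We use Chernoff's bounds in the following form (see~\cite[Section~2.1]{JLR}). If $X$ is a sum of independent indicator variables, $\mathbb E X=\mu$ and $x>0$, then
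\begin{gather}
\prob{X\ge\mu+x}\le e^{-x^2/(2\mu+2x/3)},\qquad \prob{X\le\mu-x}\le e^{-x^2/(2\mu)},\label{eq:chernoff}\\
\prob{X\ge x}\le (e\mu/x)^x.\label{eq:tail}
\end{gather}
The last bound is at most $e^{-x}$ when $x\ge8\mu$. K\H{o}nig's theorem states that a bipartite graph of maximum degree at most $m$ decomposes into $m$ matchings.

\subsection{Two lemmas about linear forests}

The first lemma will take care of the edges at vertices of high degree.

\begin{lemma}\label{lem:stars}
Let $G$ be any graph with $\Delta(G)\le 2k$, and let $B\subseteq V(G)$. If every vertex $v$ has at most $k/2$ neighbours in $B\cup N(B-v)$, then the edges meeting $B$ decompose into $k$ linear forests.
\end{lemma}

\begin{proof}
Call an edge $bu$ with $b\in B$ \emph{pendant} if $u\notin B$ and $b$ is the only neighbour of $u$ in $B$. If an edge $vu$ meets $B$ and is not pendant, then $u\in B\cup N(B-v)$. So these edges form a graph of maximum degree at most $k/2$, which we greedily split into $k$ matchings. Now distribute the pendant edges at each $b\in B$ among the $k$ classes so that $b$ has degree at most two in each. This is possible as $\Delta(G)\le 2k$. Every class has maximum degree at most two, and it has no cycle because it arises from a matching by attaching leaves.
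\end{proof}

\noindent The second lemma uses a few spare colours to keep each vertex out of some prescribed forests.

\begin{lemma}\label{lem:recolour}
Let $H$ be a graph on at most $n$ vertices which decomposes into $m$ linear forests and a graph of maximum degree at most $a$, and let $k\ge m+50a$. Suppose that each vertex $v$ has a set $A(v)$ of at most $a$ forbidden colours. Then $E(H)$ can be coloured with colours from $[k]$ so that each colour class is a linear forest and no edge has a colour forbidden at one of its ends.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_m$ be the given forests. Take a uniformly random permutation $\sigma$ of $[m]$, give $H_i$ the colour $\sigma(i)$, and uncolour every edge whose colour is forbidden at one of its ends.

Fix a vertex $v$, and let $A_i$ be the set of colours forbidden at $v$ or at one of its neighbours in $H_i$. Then $|A_i|\le3a$, and an edge of $H_i$ at $v$ is uncoloured only if $\sigma(i)\in A_i$. Put $j=10a$. The event $\sigma(i)\in A_i$ can hold for $j$ indices $i$ only if $j\le m$, and then it does so with probability at most
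\[
\binom mj(3a)^j\,\frac{(m-j)!}{m!}=\frac{(3a)^j}{j!}\le\Big(\frac{3e}{10}\Big)^{10a}\le e^{-2a}\le n^{-2}.
\]
Hence for some $\sigma$ we uncolour at most $20a$ edges at every vertex, and the edges of $H$ without a colour form a graph of maximum degree at most $21a$. Colour this graph properly and greedily with the colours $m+1,\dots,k$. At each step at most $42a$ of these colours appear on adjacent edges and at most $2a$ are forbidden, so one is available.
\end{proof}

\subsection{High degree vertices in random graphs}

The next estimates are classical (see~\cite[Chapter~3]{Bol}), and are quick to prove in the form we need.

\begin{lemma}\label{lem:degrees}
Whp $d+1.25s\le\Delta(G)\le1.1d$ and $\delta(G_1)\ge0.45d$.
\end{lemma}

\begin{proof}
The last two inequalities follow from \eqref{eq:chernoff} and a union bound. For the first, fix a set $U$ of $\lceil n^{0.8}\rceil$ vertices. Their degrees into $V\sm U$ are independent copies of a binomial variable $X$ with mean $\mu=d-o(\sqrt d)$. Let $j$ be an integer with $0\le j-(d+1.25s)\le\sqrt d$. Since $j^2=o(n)$ and $np^2=o(1)$,
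\[
\prob{X=j}=(1+o(1))\frac{e^{-\mu}\mu^j}{j!}\ge\frac{e^{-(j-\mu)^2/(2\mu)}}{3\sqrt j}=\frac{n^{-25/32+o(1)}}{\sqrt d}.
\]
Here we used Stirling's formula and the inequality $j\log(j/\mu)-(j-\mu)\le(j-\mu)^2/(2\mu)$, valid for $j\ge\mu$. Summing over $j$ gives $\prob{X\ge d+1.25s}\ge n^{-0.79}$. So the probability that no vertex of $U$ has degree at least $d+1.25s$ is at most $\exp(-n^{0.01})$.
\end{proof}

\noindent From now on, $B$ is the set of vertices whose in-degree or out-degree in $D$ exceeds $m$.

\begin{lemma}\label{lem:B}
Whp $|B|\le n^{0.65}$, and every vertex $v$ has at most $100$ neighbours in $B$ and at most $d/10$ neighbours in $B\cup N(B-v)$.
\end{lemma}

\begin{proof}
Let $B^*\supseteq B$ be the set of vertices with in-degree or out-degree at least $m$. By \eqref{eq:chernoff},
\[
\mathbb E|B^*|\le 2n\exp\Big(-\frac{(0.36-o(1))s^2}{d+0.4s}\Big)\le 2n^{0.645}.
\]
So by Markov's inequality and Lemma~\ref{lem:degrees}, the event $\mathcal E$ that $|B^*|\le n^{0.65}$ and $\Delta(G)\le1.1d$ holds whp.

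Fix $v$ and expose $D-v$. Let $B_v$ be the set of vertices with in-degree or out-degree at least $m$ in $D-v$, and let $Y_v=B_v\cup N_{G-v}(B_v)$. Since $B-v\subseteq B_v$, it suffices to bound the numbers of neighbours of $v$ in $B_v$ and in $Y_v$. Since $B_v\subseteq B^*$, the event $\mathcal E$ can hold only if $|B_v|\le n^{0.65}$ and $|Y_v|\le2dn^{0.65}$. Given any such outcome of $D-v$, the two numbers are binomial with means at most $n^{-1/60}$ and $2dn^{-1/60}$. By \eqref{eq:tail}, they exceed $100$ and $d/10$, respectively, with probability $o(1/n)$. A union bound over $v$ completes the proof.
\end{proof}

\section{Extending a linear forest}

Let $R\subseteq V$, and let $P=v_1\dots v_t$ be a path in the complete graph on $V$. If $v_i\in R$ and $v_iv_t\in E(G_1)$, we say that the path $v_1\dots v_iv_tv_{t-1}\dots v_{i+1}$ is obtained from $P$ by an \emph{$R$-rotation} with \emph{pivot} $v_i$. This rotation \emph{fixes} $v_1$ and \emph{breaks} the edge $v_iv_{i+1}$. Let $\End(P,R)$ be the set of unordered pairs which are the two ends of a path obtained from $P$ by a sequence of $R$-rotations, each of which may fix either end. Note that $\End(P,R)$ does not depend on $G_2$.

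\begin{lemma}\label{lem:props}
Whp the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{p:sparse} Every $T\subseteq V$ spans at most $q|T|^2+2|T|\log n$ edges of $G_1$.
\item\label{p:joined} Any two disjoint sets of size at least $4\log n/q$ are joined by an edge of $G$.
\item\label{p:close} Let $R\subseteq V$ have size $r\ge K\log n/q$, and let $P$ be a path on at most $2r$ vertices in the complete graph on $V$. If $|\End(P,R)|\ge r^2/20000$, then $\End(P,R)$ contains an edge of $G_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ counts the edges of $G_1$ in a given set of size $t$, then $\mathbb E e^X\le(1+(e-1)q)^{t^2/2}\le e^{qt^2}$. By Markov's inequality, \ref{p:sparse} fails with probability at most $\sum_{t\ge1}n^tn^{-2t}=o(1)$. With $t=\lceil4\log n/q\rceil$, property \ref{p:joined} fails with probability at most $n^{2t}e^{-qt^2}=o(1)$. For \ref{p:close}, condition on $G_1$. For each $r$ there are at most $2n^{3r}$ choices of $P$ and $R$, and each violates \ref{p:close} with probability at most $e^{-qr^2/20000}\le n^{-5r}$. Summing over $r$ gives $o(1)$.
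\end{proof}

\begin{lemma}\label{lem:extend}
Assume that \ref{p:sparse}--\ref{p:close} hold. Let $R\subseteq V$ have size $r\ge K\log n/q$, and suppose that in $G_1$ every vertex of $V$ has at least $qr/4$ neighbours in $R$. Then every linear forest $F\subseteq G-R$ is contained in a Hamilton cycle of $G$.
\end{lemma}

\begin{proof}
Since $2\log n\le 2qr/K$, property \ref{p:sparse} shows that
\begin{equation}\label{eq:dense}
\text{if $T\neq\emptyset$ spans at least $qr|T|/24$ edges of $G_1$, then $|T|\ge r/30$.}
\end{equation}

We first contract the forest. We may assume that $F$ is an edge-maximal spanning linear forest of $G-R$, where single vertices count as paths. Choosing one end of each path gives an independent set, so by \ref{p:joined} there are at most $2\lceil4\log n/q\rceil\le r/2$ paths. Let $W$ consist of $R$ and the ends of these paths, so $|W|\le2r$. Let $M$ be the matching on $W\sm R$ which joins the two ends of each non-trivial path. It suffices to find a Hamilton cycle of $G[W]\cup M$ containing $M$, since we can then replace each edge of $M$ by its path. Note that $G[W]$ is connected: by \eqref{eq:dense} each component has at least $r/30$ vertices, so by \ref{p:joined} there is only one.

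Call a path in $G[W]\cup M$ \emph{admissible} if it contains every edge of $M$ with which it shares a vertex, and \emph{optimal} if it is a longest admissible path. An optimal path contains all neighbours in $W$ of its ends. Otherwise we could append such a neighbour, followed by its partner in $M$ if it has one. In particular, an optimal path has at least three vertices. Moreover, as $M$ does not meet $R$, an $R$-rotation breaks no edge of $M$, and so turns an optimal path into an optimal path.

\begin{claim}\label{cl:posa}
Let $x$ be an end of an optimal path $P$. Let $S$ be the set of other ends of the paths obtained from $P$ by zero or more $R$-rotations fixing $x$. Then $|S|\ge r/90$.
\end{claim}

\begin{proof}[Proof of claim]
Let $T$ consist of the vertices of $S$ and their neighbours on $P$, so $|T|\le3|S|$. Take $y\in S$, a path $P'$ from $x$ to $y$ obtained by such rotations, and a $G_1$-neighbour $z\in R$ of $y$. Then $z$ lies on $P'$. We show that $z\in T$, for which we may assume $z\notin S$. If one of the rotations leading to $P'$ broke an edge of $P$ at $z$, then an end of that edge is in $S$, so $z\in T$. If not, then $z$ has the same neighbours on $P'$ as on $P$. Rotating $P'$ with pivot $z$ shows that one of them is in $S$, so again $z\in T$.

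Thus $T$ spans at least $qr|S|/8\ge qr|T|/24$ edges of $G_1$, and \eqref{eq:dense} gives $|S|\ge|T|/3\ge r/90$.
\end{proof}

Take an optimal path $P$ and apply the claim. For each $y\in S$, apply it again to a rotated path ending at $y$, now fixing $y$. This gives $|\End(P,R)|\ge\frac12(r/90)^2\ge r^2/20000$. By \ref{p:close}, an edge of $G_2$ closes some optimal path into a cycle $Z$. Suppose that $V(Z)\ne W$. As $G[W]$ is connected, some $u\in V(Z)$ has a neighbour in $W\sm V(Z)$. One of the two edges of $Z$ at $u$ is not in $M$, and deleting it leaves an optimal path which ends at $u$ and misses this neighbour, a contradiction. So $Z$ spans $W$, and by admissibility it contains $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Initial covering of $G-B$ by linear forests}

\begin{lemma}\label{lem:bulk}
Whp $G-B$ decomposes into $m$ linear forests and a graph of maximum degree at most~$a$.
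\end{lemma}

\begin{proof}
Let $V'$ be a disjoint copy of $V$, and let $\Gamma$ be the random bipartite graph between $V$ and $V'$ with edge probability $q$. Let $\pi\colon V'\to V$ be a uniformly random bijection, independent of $\Gamma$. We may generate $D$ by taking the arcs $(u,\pi(y))$ with $uy\in E(\Gamma)$, since this gives the right distribution for every fixed $\pi$.

Condition on $\Gamma$, delete its vertices of degree greater than $m$, and use K\H{o}nig's theorem to split what remains into matchings $M_1,\dots,M_m$. All this is done without looking at $\pi$. Write $M_i(u)$ for the partner of $u\in V$ in $M_i$, if there is one, and let $D_i$ consist of the arcs $(u,\pi(M_i(u)))$. Each $D_i$ is a disjoint union of directed paths and cycles, where cycles of length one or two are allowed. Every arc of $D-B$ lies in some $D_i$. Call a cycle \emph{short} if its length is at most $\ell=\lfloor\sqrt d\rfloor$.

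\begin{claim}\label{cl:short}
Whp every vertex lies on a short cycle of $D_i$ for at most $\log n$ indices $i$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $v\in V$. We follow each $D_i$ from $v$, revealing $\pi$ as we go. First mark all the vertices $M_i(v)$, which are distinct. Then, for each $i$ such that $M_i(v)$ exists, play a round in which we set $y=M_i(v)$ and repeat the following step at most $\ell$ times.
\begin{quote}
Reveal $u=\pi(y)$. If $M_i(u)$ does not exist, end the round. If $M_i(u)$ is marked, end the round and call it \emph{bad}. Otherwise, mark $M_i(u)$ and make it the new $y$.
\end{quote}
If $v$ lies on a short cycle of $D_i$, then round $i$ becomes bad, at the latest when $u=v$.

No value of $\pi$ is requested twice, and there are at most $m\ell\le n/2$ steps in all. So, given the past, each $u$ is uniform on a set of at least $n/2$ vertices. At most $m(\ell+1)$ vertices are ever marked, and $M_i$ is a matching. Hence, given the earlier rounds, each round is bad with probability at most $\theta=2m\ell(\ell+1)/n$. By \eqref{eq:param} we have $m\theta\le d^3/n\le1$. The probability of at least $j=\lceil\log n\rceil$ bad rounds is therefore at most $\binom mj\theta^j\le1/j!=o(1/n)$, and we take a union bound over $v$.
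\end{proof}

Fix $\pi$ as in the claim. From each cycle of each $D_i$, independently delete one uniformly random arc. In each $D_i$ at most one arc at a given vertex $v$ is deleted. So the number of deleted arcs at $v$ is a sum of independent indicators, with mean at most $\log n+2m/\ell\le a/8$. By \eqref{eq:tail} it exceeds $a$ with probability at most $e^{-a}\le n^{-2}$. Thus we can delete the arcs so that every vertex meets at most $a$ of them. What is left of each $D_i$ is a union of disjoint paths. To obtain the decomposition, we discard loops, ignore directions, restrict to $V\sm B$, and keep just one copy of each edge.
\end{proof}

For the rest of the proof, fix $D$ satisfying the conclusions of Lemmas~\ref{lem:degrees}, \ref{lem:B}, \ref{lem:props} and~\ref{lem:bulk}, and let $k=\lceil\Delta(G)/2\rceil$. By Lemma~\ref{lem:degrees},
\begin{equation}\label{eq:k}
m+50a\le d/2+0.625s\le k\le d.
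\end{equation}

\subsection{Covering the edges at $B$ and choosing reservoirs}

As $d/10\le k/2$, Lemmas~\ref{lem:B} and~\ref{lem:stars} split the edges meeting $B$ into linear forests $F_1,\dots,F_k$, which we take without isolated vertices. Let $U_i=V\sm(B\cup V(F_i))$. Then $|U_i|\ge n-3|B|=(1-o(1))n$. For any vertex $v$, each vertex outside $U_i$ lies in $B\cup N(B-v)$ or is adjacent to $v$ in $F_i$. So in $G_1$, the vertex $v$ has at least $0.45d-d/10-2\ge d/3$ neighbours in $U_i$.

For each $i\in[k]$, form $R_i$ by keeping each vertex of $U_i$ with probability $3K\log n/d$, all choices being independent. Then whp, for all $i\in[k]$ and $v\in V$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{r:size} $K\log n\le q|R_i|\le2K\log n$;
\item\label{r:deg} in $G_1$, the vertex $v$ has at least $\frac12K\log n$ neighbours in $R_i$;
\item\label{r:few} $v$ lies in at most $24K\log n$ of the sets $R_1,\dots,R_k$.
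\end{enumerate}
Indeed, $\mathbb E|R_i|=(3/2+o(1))K\log n/q$, the count in \ref{r:deg} has mean at least $K\log n$, and the count in \ref{r:few} has mean at most $3K\log n$. By \eqref{eq:chernoff} and \eqref{eq:tail}, each of these $O(n^2)$ requirements fails with probability at most $n^{-3}$. Fix sets $R_i$ satisfying \ref{r:size}--\ref{r:few}.

\subsection{Joining the forests and extending them to Hamilton cycles}

For $v\notin B$, let
\[
A(v)=\{i\in[k]:v\in R_i\cup V(F_i)\}.
\]
Since $v$ has at most $100$ neighbours in $B$, we get $|A(v)|\le24K\log n+100\le a$ from \ref{r:few} and \eqref{eq:param}. By Lemma~\ref{lem:bulk} and \eqref{eq:k}, we may apply Lemma~\ref{lem:recolour} to $G-B$. It decomposes $G-B$ into linear forests $F_1',\dots,F_k'$ such that no edge of $F_i'$ meets $R_i\cup V(F_i)$.

Hence $F_i\cup F_i'$ is a linear forest in $G-R_i$. These $k$ forests decompose $G$, which proves Corollary~\ref{cor:la}. By \ref{r:size} and \ref{r:deg}, each $R_i$ satisfies the hypotheses of Lemma~\ref{lem:extend}, so each $F_i\cup F_i'$ lies in a Hamilton cycle of $G$. These $k=\lceil\Delta(G)/2\rceil$ cycles cover $G$, and Theorem~\ref{thm:main} follows. \qed

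\section{Concluding remarks}

Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM} showed that every $n$-vertex graph of maximum degree $\Delta$ decomposes into $\Delta/2+O(\log n)$ linear forests. Since $\Delta(G-B)\le2m$, Lemma~\ref{lem:bulk} also follows from their theorem. The symmetry of the random digraph is what lets us do without it.

We made no attempt to optimise $C$. The argument does need $C$ to be large, because the $\Theta(\sqrt{np\log n})$ spare colours must absorb errors of order $\log n$. It therefore does not reach the sharp threshold treated in~\cite{DK}.

Finally, the authors of~\cite{DGMS} asked about optimal covers of random digraphs. The proof of Lemma~\ref{lem:bulk} already produces directed paths, whereas the rotations in Lemma~\ref{lem:extend} reverse segments. It would be interesting to find a directed version of that lemma with equally small reservoirs.

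\begin{thebibliography}{99}
\small

\bibitem{Alon} N.~Alon. The linear arboricity of graphs. \emph{Israel J. Math.} 62 (1988), 311--325.

\bibitem{Bol} B.~Bollob\'as. \emph{Random Graphs}, 2nd edition. Cambridge University Press, 2001.

\bibitem{BF} B.~Bollob\'as and A.~Frieze. On matchings and Hamiltonian cycles in random graphs. \emph{Ann. Discrete Math.} 28 (1985), 23--46.

\bibitem{CDGHMM} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and A.~M\"uyesser. New bounds for linear arboricity and related problems. arXiv:2507.20500, 2025.

\bibitem{DGMS} N.~Dragani\'c, S.~Glock, D.~Munh\'a Correia and B.~Sudakov. Optimal Hamilton covers and linear arboricity for random graphs. \emph{Proc. Amer. Math. Soc.} 153 (2025). arXiv:2310.11580.

\bibitem{DK} N.~Dragani\'c and M.~Krivelevich. Efficient Hamilton covers and linear arboricity of random graphs. arXiv:2607.14881, 2026.

\bibitem{DKN} N.~Dragani\'c, M.~Krivelevich and R.~Nenadov. Rolling backwards can move you forward: on embedding problems in sparse expanders. \emph{Trans. Amer. Math. Soc.} 375 (2022), 5195--5216.

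\bibitem{FKL} A.~Ferber, G.~Kronenberg and E.~Long. Packing, counting and covering Hamilton cycles in random directed graphs. \emph{Israel J. Math.} 220 (2017), 57--87.

\bibitem{FKS} A.~Ferber, M.~Kwan and B.~Sudakov. Counting Hamilton cycles in sparse random directed graphs. \emph{Random Structures Algorithms} 53 (2018), 592--603.

\bibitem{FM} A.~Ferber and A.~Mond. Minimum degree edge-disjoint Hamilton cycles in random directed graphs. arXiv:2502.01631, 2025.

\bibitem{GKS} R.~Glebov, M.~Krivelevich and T.~Szab\'o. On covering expander graphs by Hamilton cycles. \emph{Random Structures Algorithms} 44 (2014), 183--200.

\bibitem{HKS} D.~Hefetz, M.~Krivelevich and T.~Szab\'o. Hamilton cycles in highly connected and expanding graphs. \emph{Combinatorica} 29 (2009), 547--568.

\bibitem{HKLO} D.~Hefetz, D.~K\"uhn, J.~Lapinskas and D.~Osthus. Optimal covers with Hamilton cycles in random graphs. \emph{Combinatorica} 34 (2014), 573--596.

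\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KKO} F.~Knox, D.~K\"uhn and D.~Osthus. Edge-disjoint Hamilton cycles in random graphs. \emph{Random Structures Algorithms} 46 (2015), 397--445.

\bibitem{KS} M.~Krivelevich and W.~Samotij. Optimal packings of Hamilton cycles in sparse random graphs. \emph{SIAM J. Discrete Math.} 26 (2012), 964--982.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Hamilton decompositions of regular expanders: applications. \emph{J. Combin. Theory Ser. B} 104 (2014), 1--27.

\bibitem{LS} C.~Lee and B.~Sudakov. Dirac's theorem for random graphs. \emph{Random Structures Algorithms} 41 (2012), 293--305.

\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
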